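\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\F{{\mathcal{F}}}
\newcommand{\pr}[1]{\P\left\lbrace#1\right\rbrace}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\def\tpsi{\widetilde\Psi}
\def\al{\alpha}

\title{Small Deviation Probability via a Doubling Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aurzada and Lifshits extended Talagrand's lower bound for Gaussian small
deviation probabilities to every majorant $\Psi$ of the covering numbers that
satisfies a doubling condition. We give a short proof of their theorem. We show
that halving the radius of the ball from $2\eps$ to $\eps$ divides its
probability by at most $e^{L\Psi(\eps)}$, and we multiply these estimates over
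dyadic radii. The only tool is Anderson's inequality. Their corresponding bound
for symmetric stable processes and their bound for Gaussian processes with
exponentially large covering numbers are also recovered.
\end{abstract}

\section{Introduction and main results}
\subsection{Motivation}

Covering numbers are often the easiest information to obtain about a random
function, and lower bounds for small deviation probabilities in terms of them
are in common use. This article gives a simpler proof of one such bound, the
main theorem of Aurzada and Lifshits \cite{AL}.

Let $X(t)$, $t\in T$, be a separable centered Gaussian random function, and
suppose that $T\ne\emptyset$ is totally bounded in the Dudley metric
$\rho(s,t)=(\E(X(s)-X(t))^2)^{1/2}$. We write $\sigma$ for the diameter of $T$
and $N(\eps)$ for the least number of closed $\eps$-balls with centers in $T$
that cover $T$. Put
\[
  \|X\|:=\sup_{s,t\in T}|X(s)-X(t)|,\qquad
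  \ph(\eps):=-\log\pr{\|X\|\le\eps}.
\]
The letter $\xi$ stands for a standard normal variable, and $f\preceq g$ means
that $\limsup f/g<\infty$ as the argument tends to zero.

Talagrand's bound \cite{Tal}, as formulated by Ledoux \cite[p.~257]{Led}, says
that $\ph(\eps)\le K\Psi(\eps)$ whenever $N\le\Psi$ and
$C_1\Psi(\eps)\le\Psi(\eps/2)\le C_2\Psi(\eps)$ with $1<C_1<C_2$. The condition
involving $C_1$ rules out slowly varying majorants. Aurzada and Lifshits removed
it, and replaced $\Psi$ in the conclusion by the integral of $\Psi(u)/u$.
Later, Weber \cite{Web} obtained lower bounds from majorizing measures, and
Mourtada \cite{Mou} characterized Gaussian small ball probabilities through the
covering numbers and local widths of the convex hull of $T-T$. These results are
expressed in other quantities and are not used here. We know of no proof of the
theorem of \cite{AL} besides the original one.

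That proof applies the Khatri--\v Sid\'ak inequality to all links of a chain at
once. The difficulty lies in the long links. Confining an increment of standard
deviation $2^j\eps$ to $[-\eps,\eps]$ costs about $j$ on the logarithmic scale,
and with dyadic nets these costs add up to a superfluous logarithm when $\Psi$
varies slowly. For this reason the coarse levels in \cite{AL} are constructed by
solving equations $\Psi(\eps_\ell)=r^{n-\ell}\Psi(\eps)$. The resulting product
is estimated by a double summation and then merged with a second product, which
comes from the fine levels.

We use no long links. Instead, we compare the ball of radius $\eps$ with the ball
of radius $2\eps$. Inside the larger ball every increment is already at most
$2\eps$, and then confining it to $[-\eps/8,\eps/8]$ costs at most $\log 16$,
\emph{whatever its variance}. So the values on an $\eps$-net are controlled at a
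constant cost per point. The levels finer than $\eps$ are treated as in
Talagrand's argument.

The results are stated in Sections~\ref{sec:gauss} and~\ref{sec:stable}. The
entire proof of the main theorem is contained in Sections~\ref{sec:chain}
and~\ref{sec:main}. Sections~\ref{sec:stableproof} and~\ref{sec:large} prove the
two supplementary theorems, and Section~\ref{sec:concl} contains some remarks.

\subsection{The Gaussian case}\label{sec:gauss}

Let $\Psi$ be a non-increasing function such that, for some $C_2>1$,
\begin{equation}\label{ass}
  N(\eps)\le\Psi(\eps),\qquad \Psi(\eps/2)\le C_2\Psi(\eps),\qquad \eps>0.
\end{equation}
Define
\[
  \tpsi(\eps):=\int_\eps^\sigma\frac{\Psi(u)}{u}\,du
  \quad\text{for }\eps\le\sigma/2,
  \qquad
  \tpsi(\eps):=\Psi(\eps)\quad\text{for }\eps>\sigma/2.
\]
The main theorem is the following.

\begin{thm}[{\cite[Theorem 2]{AL}}]\label{thm:main}
Under assumption $(\ref{ass})$ there is a constant $K$, depending only on $C_2$,
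such that
\[
  \log\pr{\sup_{s,t\in T}|X(s)-X(t)|\le\eps}\ge-K\tpsi(\eps),\qquad\eps>0.
\]
\end{thm}

We derive it from a doubling inequality, which we have not seen stated elsewhere.

\begin{prop}\label{prop:doub}
Under assumption $(\ref{ass})$ there is a constant $L$, depending only on $C_2$,
such that
\begin{align}
  \ph(\eps)&\le\ph(2\eps)+L\Psi(\eps)&&\text{for all }\eps>0,\label{step}\\
  \ph(\eps)&\le L\Psi(\eps)&&\text{for all }\eps>0
     \text{ with }\eps\ge\sigma.\label{start}
\end{align}
\end{prop}

\noindent{\bf Comments.}
\medskip

1. In \cite{AL} the majorant is also assumed to be continuous, and the radius of
the ball is $K_0\eps$ with a universal constant $K_0$. Our proof needs no
continuity and gives $K_0=1$. At $\eps=\sigma/2$ it works with either formula for
$\tpsi$.
\medskip

2. Inequality (\ref{step}) explains the form of $\tpsi$: each halving of the
radius contributes one term $\Psi(2^j\eps)$. If $\Psi$ grows at least
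geometrically along dyadic scales, the largest term dominates and one gets
Talagrand's bound. If $\Psi(\eps)=|\log\eps|^\beta$ near zero, one gets
$\ph(\eps)\preceq|\log\eps|^{\beta+1}$.
\medskip

3. The order of the last term in (\ref{step}) cannot be improved. If $X$ consists
of $n\ge2$ independent standard normal variables, one may take $\Psi\equiv n$.
Here $\pr{\|X\|\le\eps}/\eps^{n-1}$ has a finite positive limit as $\eps\to0$, so
$\ph(\eps)-\ph(2\eps)\to(n-1)\log2$.
\bigskip

The lemma behind Proposition~\ref{prop:doub} also gives a short proof of the
bound for exponentially large covering numbers, which was obtained in \cite{AL}
by Laplace transforms and a Tauberian argument.

\begin{thm}[{\cite[Theorem 3]{AL}}]\label{thm:large}
Suppose that $\log N(\eps)\preceq\eps^{-\gamma}|\log\eps|^{-\beta}$. Then
\begin{align*}
  \log\ph(\eps)&\preceq
   \eps^{-\frac{2\gamma}{2-\gamma}}|\log\eps|^{-\frac{2\beta}{2-\gamma}}
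   &&\text{if }0<\gamma<2,\\
  \log\log\ph(\eps)&\preceq\eps^{-\frac{2}{\beta-2}}
   &&\text{if }\gamma=2,\ \beta>2.
\end{align*}
\end{thm}

\subsection{The stable case}\label{sec:stable}

For a separable symmetric $\al$-stable process, $0<\al<2$, let $\rho(s,t)$ be the
scale parameter of $X(s)-X(t)$. Define $N$, $\sigma$ and $\tpsi$ from this
quasi-metric.

\begin{thm}[{\cite[Theorem 4]{AL}}]\label{thm:stable}
If $(\ref{ass})$ holds with $1<C_2<2^\al$, then the conclusion of
Theorem~$\ref{thm:main}$ is true for such a process, with $K$ depending only on
$\al$ and $C_2$.
\end{thm}

No stable version of the Khatri--\v Sid\'ak inequality is needed for this.

\section{Chaining inside a ball}\label{sec:chain}

We use Anderson's inequality \cite{And} (see also \cite[Section 2.8]{Bog}) in the
following form. \emph{If $\zeta$ is a centered, possibly degenerate, Gaussian
vector in $\R^m$, $B\subset\R^m$ is closed, convex and symmetric, and $c\in\R^m$,
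then $u\mapsto\pr{\zeta+uc\in B}$ is even and non-increasing on $[0,\infty)$.}

The first lemma gives two bounds for the cost of imposing one more constraint.
Part (a) is the inequality of Khatri \cite{Kha} and \v Sid\'ak \cite{Sid}, with
its classical proof. Part (b) comes from the same monotonicity, and it also
follows from the refinement of their inequality in \cite{ACS}. We claim no
novelty for either part.

\begin{lem}\label{lem:slab}
Let $(\eta,\eta_1,\dots,\eta_m)$ be a centered Gaussian vector, let
$a,a_1,\dots,a_m>0$, and let $A=\{|\eta_i|\le a_i\text{ for all }i\}$.
\begin{itemize}
\item[\rm(a)] We have $\P(A\cap\{|\eta|\le a\})\ge\pr{|\eta|\le a}\,\P(A)$.
\item[\rm(b)] If $M\ge a$ and $|\eta|\le M$ on $A$, then
  $\P(A\cap\{|\eta|\le a\})\ge(a/M)\,\P(A)$.
\end{itemize}
\end{lem}

\begin{proof}
Both claims are trivial if $\eta=0$ a.s., so let $\eta$ have a density $f$. Write
$\eta_i=\zeta_i+c_i\eta$, where $(\zeta_i)$ is a centered Gaussian vector
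independent of $\eta$. By Anderson's inequality,
$g(u):=\pr{|\zeta_i+c_iu|\le a_i\text{ for all }i}$ is even and non-increasing on
$[0,\infty)$. Moreover,
\[
  \P(A\cap\{|\eta|\le x\})=2\int_0^x g(u)f(u)\,du,\qquad 0<x\le\infty.
\]
Since $g$ is non-increasing, its $f$-weighted average over $[0,a]$ is at least
its $f$-weighted average over $[0,\infty)$. This is (a). Since $gf$ is
non-increasing, its ordinary average over $[0,a]$ is at least its ordinary
average over $[0,M]$. This is (b).
\end{proof}

Next we run the usual chain inside the ball of radius $2\eps$, starting from a
whole net instead of a single point.

\begin{lem}\label{lem:chain}
Let $X$ be a centered Gaussian function on a finite set $T$. Take nonempty
subsets $T_0,\dots,T_n$ with $T_n=T$, maps $\pi_k:T_k\to T_{k-1}$, and positive
numbers $b_k$ with $b_0+\dots+b_n\le\eps/2$. Then
\begin{equation}\label{chain}
  \ph(\eps)\le\ph(2\eps)+|T_0|\log\frac{2\eps}{b_0}
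   -\sum_{k=1}^n\sum_{t\in T_k}\log\pr{|X(t)-X(\pi_kt)|\le b_k}.
\end{equation}
If $|T_0|=1$, the first two terms on the right may be omitted.
\end{lem}

\begin{proof}
Fix $t_0\in T_0$. Start from the event $\{\|X\|\le2\eps\}$ and impose, one at a
time, the constraints
\begin{align}
  |X(t)-X(t_0)|&\le b_0,&&t\in T_0,\label{net}\\
  |X(t)-X(\pi_kt)|&\le b_k,&&t\in T_k,\ 1\le k\le n.\label{links}
\end{align}
At each step the current event has the form required in Lemma~\ref{lem:slab}. By
part (b) with $M=2\eps$, each constraint (\ref{net}) multiplies its probability
by at least $b_0/(2\eps)$. By part (a), each constraint (\ref{links}) multiplies
it by at least the probability of that constraint.

On the final event, following the maps $\pi_n,\dots,\pi_1$ from any $t\in T$
gives $|X(t)-X(t_0)|\le b_n+\dots+b_0\le\eps/2$. Hence $\|X\|\le\eps$ there, and
(\ref{chain}) follows. If $|T_0|=1$, then (\ref{net}) is void, and we can start
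from the whole probability space.
\end{proof}

\section{Proofs under the doubling condition}

We write $h(x):=-\log\pr{|\xi|\le x}$. This function is decreasing,
$h(x)=O(|\log x|)$ as $x\to0$, and $h(x)=O(e^{-x^2/2})$ as $x\to\infty$.

\subsection{Gaussian processes}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:doub}]
By separability, $\|X\|$ is a.s.\ the increasing limit of the oscillations of $X$
on a sequence of finite sets. It is therefore enough to prove (\ref{step}) and
(\ref{start}) for the restriction of $X$ to a finite set $S\subset T$, in which
we identify points at distance zero. Choosing a point of $S$ in every ball of a
minimal $u/2$-cover of $T$ that meets $S$, we see that $S$ contains a $u$-net of
itself with at most $N(u/2)\le C_2\Psi(u)$ points.

Let $T_k$ be a minimal $2^{-k}\eps$-net of $S$, and let $\pi_kt$ be a point of
$T_{k-1}$ nearest to $t\in T_k$. Then $T_n=S$ for large $n$, and
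\[
  |T_k|\le C_2^{k+1}\Psi(\eps),\qquad\rho(t,\pi_kt)\le2^{1-k}\eps.
\]
Lemma~\ref{lem:chain} with $b_k=(3/4)^k\eps/8$ gives (\ref{step}) with
\[
  L=C_2\log16+\sum_{k=1}^\infty C_2^{k+1}\,h\left(\frac{(3/2)^k}{16}\right),
\]
which is finite because $h$ has Gaussian decay. If $\eps\ge\sigma$, then
$|T_0|=1$, and the last sentence of the lemma gives (\ref{start}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eps\ge\sigma/2$, inequalities (\ref{step}) and (\ref{start}) give
$\ph(\eps)\le2L\Psi(\eps)$. For $\eps\le\sigma/2$, choose $m\ge1$ with
$\sigma/2<2^m\eps\le\sigma$. Apply (\ref{step}) $m$ times, and then the bound
just obtained at $2^m\eps$:
\begin{align*}
  \ph(\eps)&\le2L\Psi(2^m\eps)+L\sum_{j=0}^{m-1}\Psi(2^j\eps)\\
  &\le3LC_2\sum_{j=1}^m\Psi(2^j\eps)
   \le\frac{3LC_2}{\log2}\int_\eps^\sigma\frac{\Psi(u)}{u}\,du.
\end{align*}
The last step holds because $\Psi(u)\ge\Psi(2^j\eps)$ on
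$[2^{j-1}\eps,2^j\eps]$. So $K=3LC_2/\log2$ works in both cases.
\end{proof}

\subsection{Stable processes}\label{sec:stableproof}

We use a standard consequence of the LePage series representation, see \cite{MP}
or \cite[Chapter 3]{ST}. \emph{Every symmetric $\al$-stable vector in $\R^d$ can
be realized on a probability space with a $\sigma$-field $\F$ such that its
conditional law given $\F$ is a.s.\ centered Gaussian.} Conditioning of this kind
is a familiar device in stable small deviation problems, cf.\ \cite{LL04}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
As before, restrict $X$ to a finite set $S$. Since $\rho^{\min(1,\al)}$ satisfies
the triangle inequality, $S$ contains a $u$-net of itself with at most
$N(2^{-q}u)\le C_2^q\Psi(u)$ points, where $q=\lceil1/\al\rceil$. Take $\F$ as
above and put
\[
  \bar\ph(\eps):=\E\big[-\log\P(\|X\|\le\eps\mid\F)\big].
\]
By Jensen's inequality, $\ph\le\bar\ph$. So it suffices to prove (\ref{step}) and
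(\ref{start}) for $\bar\ph$, with $L=L(\al,C_2)$, and to sum them as in the proof
of Theorem~\ref{thm:main}.

Choose $0<p<\al$ and $0<r<1$ with $C_2<(2r)^p$. We have $h(x)\le c_px^{-p}$ for
all $x>0$. If $v$ is the conditional standard deviation of $\eta=X(s)-X(t)$, then
$\E v^p\,\E|\xi|^p=\E|\eta|^p$, and this is a finite constant times
$\rho(s,t)^p$. Hence, with $c=c(p,\al)$,
\[
  \E\big[-\log\P(|\eta|\le b\mid\F)\big]=\E\,h(b/v)
  \le c\,\big(\rho(s,t)/b\big)^p,\qquad b>0.
\]
Define $T_k$ and $\pi_k$ from $\rho$ as in Section~\ref{sec:main}, and put
$b_k=(1-r)r^k\eps/2$. Apply Lemma~\ref{lem:chain} to the conditional law of $X$
and take expectations. This gives both inequalities for $\bar\ph$, with
\[
  L=C_2^q\left(\log\frac4{1-r}
    +c\left(\frac4{1-r}\right)^p\sum_{k=1}^\infty\frac{C_2^k}{(2r)^{pk}}\right)
    <\infty.\qedhere
\]
\end{proof}

\section{Gaussian case with large entropy}\label{sec:large}

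Here one application of Lemma~\ref{lem:slab}(b) to each point of a single net is
enough, and the fine levels can be left to Dudley's classical estimate
\cite[Theorem 2.3.7]{GN}: with a universal constant $C$,
\[
  \E\sup_{\rho(s,t)\le\delta}|X(s)-X(t)|
  \le J(\delta):=C\int_0^\delta\sqrt{\log(2N(u))}\,du.
\]
An estimate of the same shape as (\ref{crude}) below is proved by majorizing
measures in \cite[Section 3]{Web}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $\sigma>0$. The hypothesis implies $M:=4J(\sigma)<\infty$. Let
$\eps\le M$, and let $\delta>0$ satisfy $16J(\delta)\le\eps$. Take a minimal
$\delta$-net $T_0$ of $T$, a point $t_0\in T_0$, and a finite set $S\supset T_0$.

Let $A$ be the event that $|X(s)-X(t)|\le M$ for all $s,t\in S$, and that
$|X(s)-X(t)|\le\eps/4$ for those $s,t\in S$ with $\rho(s,t)\le\delta$. By
Markov's inequality, $\P(A)\ge1/2$. Impose the constraints
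$|X(t)-X(t_0)|\le\eps/4$, $t\in T_0$, using Lemma~\ref{lem:slab}(b). On the
resulting event the oscillation of $X$ on $S$ is at most $\eps$. By separability,
\begin{equation}\label{crude}
  \ph(\eps)\le\log2+N(\delta)\log(4M/\eps).
\end{equation}

If $0<\gamma<2$, then
$J(\delta)\preceq\delta^{1-\gamma/2}|\log\delta|^{-\beta/2}$. So, for a small
constant $c>0$ and all small $\eps$, we may take
$\delta=c\,\eps^{2/(2-\gamma)}|\log\eps|^{\beta/(2-\gamma)}$. This gives
\[
  \log N(\delta)\preceq
  \eps^{-\frac{2\gamma}{2-\gamma}}|\log\eps|^{-\frac{2\beta}{2-\gamma}}.
\]
If $\gamma=2$ and $\beta>2$, then $J(\delta)\preceq|\log\delta|^{1-\beta/2}$. So
we may take $\delta=\exp(-c^{-1}\eps^{-2/(\beta-2)})$, which gives
$\log\log(2N(\delta))\preceq\eps^{-2/(\beta-2)}$. In both cases (\ref{crude})
yields the claim.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

{\bf 1.} The halving step itself needs no regularity of the entropy. For a finite
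set $T$, the argument of Section~\ref{sec:main} shows that
\[
  \ph(\eps)-\ph(2\eps)\le N(\eps)\log16
   +\sum_{k=1}^\infty N(2^{-k}\eps)\,h\left(\frac{(3/2)^k}{16}\right).
\]
In that step, the doubling condition serves only to bound the right-hand side by
$L\Psi(\eps)$.
\bigskip

\noindent{\bf 2.} Relations between $\ph(\eps)$ and $\ph(2\eps)$, and their
iteration, also occur in the work of Kuelbs and Li \cite{KL} and of Li and Linde
\cite{LL99}. Those relations involve the entropy of the unit ball of the
reproducing kernel Hilbert space, whereas (\ref{step}) involves the covering
numbers of the parameter set.
\bigskip

\noindent{\bf 3.} The article \cite{AL} also treats stable processes with
critically large entropy and gives examples showing the limits of chaining. We
have not reproved those results.

\end{document}
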